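\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}

\title[Dijkgraaf--Witten invariants without Gauss sums]
{Dijkgraaf--Witten invariants of lens spaces without Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hansen, Slingerland and Turner
that the $U(1)$ Dijkgraaf--Witten invariants classify lens spaces up
to homotopy type. The proof neither computes the invariants nor uses
the known classification of lens spaces, and it extends to higher
dimensions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dijkgraaf--Witten (DW) invariants
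\cite{DijkgraafWitten} with gauge group $U(1)$, in the form given to
them by Hansen, Slingerland and Turner \cite{HST}. We need them only
for a closed, connected, oriented $3$--manifold $W$ with
$H_1(W;\ZZ)$ finite, and there the definition is brief.

The ``fields'' on $W$ form the finite group
\[
\MF_W=\Hom(\pi_1(W),U(1))=\Hom(H_1(W;\ZZ),U(1))=H^1(W;U(1)).
\]
A field $\nu$ is also a homotopy class of maps from $W$ to
$K=K(U(1),1)$, where $U(1)$ is regarded as discrete. A class
$[\theta]\in H^3(K;U(1))$, recalled in the next section, gives each
field an ``action''
\[
s_W(\nu)=\langle \nu^*[\theta],[W]\rangle\in U(1).
\]
The invariant at level $k\geq 0$ is the integral of $s_W^k$ against
the normalized Haar measure on $\MF_W$, that is,
\begin{equation}\label{eq:dw}
Z^k(W)=\frac{1}{|\MF_W|}\sum_{\nu\in\MF_W}s_W(\nu)^k.
\end{equation}

The classification theorem of \cite[Sect.~5.3]{HST} says that these
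numbers determine the oriented homotopy type of a lens space. It is
proved there by computing both sides. A state sum over a coloured
triangulation expresses $Z^k(L(p,q))$ as a Gauss sum, which is
evaluated at selected levels. The homotopy types are then listed,
using Whitehead's classification of lens spaces \cite{Whitehead} and
the structure of the squares modulo $p$. Finally the two lists are
matched, in three cases according to the power of $2$ dividing $p$.

We show that neither computation is needed. The numbers $Z^k$
determine the set of values of the action, so two lens spaces with the
same invariants carry fields with the same action. These fields give a
map between the two spaces, and the equality of the actions forces its
degree to be $1$ modulo $p$. Correcting the degree yields a homotopy
equivalence. There are no cases, and the integer $q$ never appears.

The individual ideas have precedents. The connection between
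DW--invariants of cyclic groups and the linking pairing is due to
Murakami, Ohtsuki and Okada \cite{MOO}, and Hayat-Legrand, Wang and
Zieschang \cite{HWZ} used that pairing to decide when a $3$--manifold
has a degree one map onto a lens space. The correction of degrees
modulo $p$ is classical, see Olum \cite{Olum} and
\cite[\S 29]{Cohen}. Closest to our argument is the work of Chen
\cite{Chen}, who counts the homotopy classes of maps of given degree
into a spherical space form by Fourier inversion of DW--invariants of
its fundamental group. Lemma~\ref{lem:values} below is a weak form of
that inversion. We need only the existence of one map, and so can do
without the homotopy classification of maps on which the count rests.
It is also remarked in \cite[Remark 19.2.6]{ADH}, by computation and
comparison with Whitehead's criterion, that the set of classical
Chern--Simons invariants of a lens space detects its homotopy type.
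Our contribution is an arrangement of these ideas which proves the
theorem of \cite{HST} directly from textbook topology.

After recalling the action we prove the classification as
Theorem~\ref{thm:lens}. We end with two consequences and with the
extension to lens spaces of higher dimension
(Theorem~\ref{thm:higher}).


\section{Background on the action}

Let $\eta$ be a real $1$--cochain on $K$ such that $e^{2\pi i\eta}$ is
a cocycle representing the identity map of $K$. Then $\delta\eta$ is
an integral cocycle, and one sets
\[
\theta=e^{2\pi i\,\eta\cup\delta\eta}.
\]
The level $k$ cocycle of \cite[Sect.~2.2]{HST} is $\theta^k$. As a
group cocycle it is
\[
(e^{2\pi ia},e^{2\pi ib},e^{2\pi ic})\mapsto
e^{2\pi ika(b+c-[b+c])},
\]
where $0\leq a,b,c<1$ and the bracket denotes reduction modulo $1$.

Two properties of the action can be read off from the definition.
Firstly, a map $f\colon W\ra W'$ satisfies $f_*[W]=(\deg f)[W']$, and
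so
\begin{equation}\label{eq:degree}
s_W(f^*\nu')=s_{W'}(\nu')^{\deg f}\qquad\text{for }\nu'\in\MF_{W'}.
\end{equation}
Secondly, let $\beta\colon H^1(W;U(1))\ra H^2(W;\ZZ)$ be the Bockstein
homomorphism of the coefficient sequence $\ZZ\ra\RR\ra U(1)$. By the
definition of $\beta$, the pull-back of $\delta\eta$ along $\nu$
represents $\beta\nu$, whence $\nu^*[\theta]=\nu\cup\beta\nu$. The
adjointness of cup and cap products now gives
\begin{equation}\label{eq:action}
s_W(\nu)=\nu(D\beta\nu),
\end{equation}
where $D\colon H^2(W;\ZZ)\ra H_1(W;\ZZ)$ is the Poincar\'e duality
isomorphism, given by cap product with $[W]$. In particular
$s_W(\nu)$ lies in the image of the homomorphism $\nu$.


\section{Lens spaces}

\subsection{Dimension 2+1}

By a lens space we mean an oriented quotient of $S^3$ by a free linear
action of a cyclic group of order $p\geq 1$. These are the spaces
$L(p,q)$ with $p\neq 0$. (As in \cite{HST} we leave out
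$S^2\times S^1$, which has the same invariants as $S^3$.)

\begin{thm}[Hansen--Slingerland--Turner]\label{thm:lens}
Two lens spaces $L$ and $L'$ satisfy $Z^k(L)=Z^k(L')$ for all
$k\geq 0$ if and only if there is an orientation preserving homotopy
equivalence $L\ra L'$.
\end{thm}

We will use that a lens space has a CW structure with one cell in each
of the dimensions $0,1,2,3$ \cite[Example 2.43]{Hatcher}. We will also
use two general facts: a degree one self-map of a sphere is homotopic
to the identity \cite[Corollary 4.25]{Hatcher}, and a map of connected
CW complexes which induces isomorphisms on all homotopy groups is a
homotopy equivalence \cite[Theorem 4.5]{Hatcher}. The proof rests on
three lemmas.

\begin{lem}\label{lem:values}
The numbers $Z^k(L)$, $k\geq 0$, determine the set of values of $s_L$.
\end{lem}

\begin{proof}
For $|t|<1$, formula (\ref{eq:dw}) gives
\[
\sum_{k\geq 0}Z^k(L)\,t^k=
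\frac{1}{|\MF_L|}\sum_{\nu\in\MF_L}\frac{1}{1-s_L(\nu)t}.
\]
Terms with the same pole are equal and cannot cancel. So the poles of
this rational function are exactly the numbers $s_L(\nu)^{-1}$.
\end{proof}

\begin{lem}\label{lem:order}
If $\pi_1(L)\cong\ZZ/p$ and $\nu\colon\pi_1(L)\ra U(1)$ is injective,
then $s_L(\nu)$ has order exactly $p$.
\end{lem}

\begin{proof}
The field $\nu$ has order $p$ in $\MF_L$. Since $H^1(L;\RR)=0$, the
Bockstein $\beta$ is injective. Thus $\beta$, $D$ and $\nu$ are all
injective homomorphisms, and $s_L(\nu)=\nu(D\beta\nu)$ has order $p$
as well.
\end{proof}

\begin{lem}\label{lem:map}
Let $\phi\colon\pi_1(L)\ra\pi_1(L')$ be an isomorphism of groups of
order $p$. Then $\phi$ is induced by a map $f\colon L\ra L'$. If
$\deg f\equiv 1\bmod p$, there is an orientation preserving homotopy
equivalence $L\ra L'$.
\end{lem}

\begin{proof}
Send the $1$--cell of $L$ to a loop representing its image under
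$\phi$. This map extends over the $2$--cell because $\phi$ is a
homomorphism, and over the $3$--cell because
$\pi_2(L')=\pi_2(S^3)=0$. This gives $f$.

Suppose $\deg f=1-mp$. Let $h\colon S^3\ra L'$ be a self-map of $S^3$
of degree $m$ followed by the covering projection, so that
$\deg h=mp$. Collapsing the boundary of a small ball in $L$, and
arranging that $f$ and $h$ agree at the wedge point, we obtain
\[
g\colon L\longrightarrow L\vee S^3\xrightarrow{\;f\vee h\;}L'.
\]
This map has degree $1$ and is still an isomorphism on $\pi_1$. Both
universal coverings have $p$ sheets, so a lift $S^3\ra S^3$ of $g$
also has degree $1$ and is homotopic to the identity. Hence $g$ is an
isomorphism on the higher homotopy groups too, and is a homotopy
equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
An orientation preserving homotopy equivalence induces a bijection of
fields. It preserves the action by (\ref{eq:degree}), and hence it
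preserves every $Z^k$.

Conversely, suppose the invariants agree. Let $p$ and $p'$ be the
orders of $\pi_1(L)$ and $\pi_1(L')$; by symmetry we may assume
$p\leq p'$. Choose an injective $\nu'\in\MF_{L'}$. By
Lemma~\ref{lem:values} there is a $\nu\in\MF_L$ with
\[
s_L(\nu)=s_{L'}(\nu')=:\zeta,
\]
and $\zeta$ has order $p'$ by Lemma~\ref{lem:order}. By
(\ref{eq:action}), $\zeta$ lies in the image of $\nu$, a group with at
most $p$ elements. Therefore $p=p'$, and both $\nu$ and $\nu'$ are
isomorphisms onto the group generated by $\zeta$.

Lemma~\ref{lem:map} provides a map $f\colon L\ra L'$ inducing
$(\nu')^{-1}\circ\nu$ on fundamental groups. Then $f^*\nu'=\nu$, and
(\ref{eq:degree}) reads
\[
\zeta=\zeta^{\deg f}.
\]
So $\deg f\equiv 1\bmod p$, and Lemma~\ref{lem:map} gives the required
homotopy equivalence.
\end{proof}

\subsection{Two consequences}

The argument also shows which levels are needed, and what happens when
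orientations are ignored.

\begin{cor}
Let $L$ and $L'$ be lens spaces with $\pi_1(L)\cong\ZZ/p$.
\begin{itemize}
\item In Theorem~\ref{thm:lens} it suffices to compare the levels
$1\leq k\leq p$.
\item $L$ and $L'$ are homotopy equivalent as unoriented spaces if and
only if the sequences $\{Z^k(L)\}$ and $\{Z^k(L')\}$ are equal or
complex conjugate.
\end{itemize}
\end{cor}

\begin{proof}
By (\ref{eq:action}) we have $s_L^p=1$. If the invariants agree for
$1\leq k\leq p$, then $Z^p(L')=Z^p(L)=1$. An average of unit complex
numbers is $1$ only if each of them is $1$, so $s_{L'}^p=1$. Both
sequences therefore have period $p$, and they agree at all levels. For
the second statement, note that reversing the orientation inverts the
action and so conjugates every $Z^k$.
\end{proof}

\subsection{Higher dimensions}

The theory of \cite{HST} is defined in every dimension. In dimension
$2n-1$, with $n\geq 2$, take
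\[
\theta=e^{2\pi i\,\eta\cup(\delta\eta)^{n-1}},
\]
which is a cocycle because $(\delta\eta)^n$ is integral, and define
$Z^k$ by (\ref{eq:dw}). A lens space is now an oriented quotient of
$S^{2n-1}$ by a free linear action of $\ZZ/p$.

\begin{thm}\label{thm:higher}
Theorem~\ref{thm:lens} holds for lens spaces of dimension $2n-1$.
\end{thm}

\begin{proof}
Formula (\ref{eq:degree}) and Lemma~\ref{lem:values} are unchanged,
and (\ref{eq:action}) becomes
\[
s_L(\nu)=\nu\bigl(D((\beta\nu)^{n-1})\bigr),
\]
with $D\colon H^{2n-2}(L;\ZZ)\ra H_1(L;\ZZ)$. The space $L$ is the
$(2n-1)$--skeleton of a $K(\ZZ/p,1)$, whose integral cohomology ring
is $\ZZ[x]/(px)$ with $x$ of degree $2$
\cite[Examples 2.43 and 3.41]{Hatcher}. So $H^2(L;\ZZ)\cong\ZZ/p$, and
the $(n-1)$st power of any generator has order $p$. For injective
$\nu$ the class $\beta\nu$ has order $p$ as before, so it is a
generator, and Lemma~\ref{lem:order} follows. In Lemma~\ref{lem:map}
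the map extends over all cells since $\pi_i(L')=0$ for $1<i<2n-1$, and
the degree is corrected using $S^{2n-1}$ in place of $S^3$. The proof
of Theorem~\ref{thm:lens} now applies word for word.
\end{proof}


\begin{thebibliography}{99}

\bibitem{ADH}
A.~Amabel, A.~Debray and P.~J.~Haine,
\emph{Differential Cohomology: Categories, Characteristic Classes, and
Connections}, arXiv:2109.12250.

\bibitem{Chen}
H.~Chen,
\emph{Counting homotopy classes of mappings via Dijkgraaf--Witten
invariants}, arXiv:1305.4536.

\bibitem{Cohen}
M.~M.~Cohen,
\emph{A Course in Simple-Homotopy Theory},
Graduate Texts in Mathematics 10, Springer, 1973.

\bibitem{DijkgraafWitten}
R.~Dijkgraaf and E.~Witten,
\emph{Topological gauge theories and group cohomology},
Comm. Math. Phys. \textbf{129} (1990), 393--429.

\bibitem{HST}
S.~K.~Hansen, J.~K.~Slingerland and P.~R.~Turner,
\emph{Abelian homotopy Dijkgraaf--Witten theory},
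Adv. Theor. Math. Phys. \textbf{9} (2005), 321--353;
arXiv:math/0410179.

\bibitem{Hatcher}
A.~Hatcher,
\emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HWZ}
C.~Hayat-Legrand, S.~Wang and H.~Zieschang,
\emph{Degree-one maps onto lens spaces},
Pacific J. Math. \textbf{176} (1996), 19--32.

\bibitem{MOO}
H.~Murakami, T.~Ohtsuki and M.~Okada,
\emph{Invariants of three-manifolds derived from linking matrices of
framed links}, Osaka J. Math. \textbf{29} (1992), 545--572.

\bibitem{Olum}
P.~Olum,
\emph{Mappings of manifolds and the notion of degree},
Ann. of Math. (2) \textbf{58} (1953), 458--480.

\bibitem{Whitehead}
J.~H.~C.~Whitehead,
\emph{On incidence matrices, nuclei and homotopy types},
Ann. of Math. (2) \textbf{42} (1941), 1197--1239.

\end{thebibliography}

\end{document}
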